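\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\smano}{\smallskip\noindent}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[]{A Stein criterion for forcing equations over normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be given by a forcing equation $f_1t_1+f_2t_2+f_0=0$ over an
arbitrary normal Stein surface, and let $H$ be the fiber over the common
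zero of $f_1,f_2$. We show that $W-H$ fails to be Stein exactly if the
cohomology class of $f_0/f_1f_2$ extends to a resolution and vanishes on
each exceptional curve. This determines all counter-examples to the
hypersection problem of this form, and all singularities which carry one.
For three functions we give the complete answer in the graded case, and we
show that in general the answer depends on the absolute value of a gluing
constant.
\end{abstract}

\maketitle

\noindent
{\bf 0. Introduction.}
Let $X$ be a connected normal Stein surface, let $f_1,\ldots,f_n$ be
holomorphic functions whose only common zero is $P\in X$, and let $f_0$ be
a further holomorphic function. Put
$$W=V(f_1t_1+\ldots+f_nt_n+f_0)\subset X\times\CC^n$$
and let $H\subset W$ be the fiber over $P$. When is $T=W-H$ Stein?

For $n=2$ and $f_0\notin(f_1,f_2)\OO_{X,P}$, Brenner proved that every
analytic surface in $W$ meets $T$ in a Stein space
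\cite[Proposition 3]{brenner}. If such a $T$ is not Stein, it is therefore
a counter-example to the hypersection problem; the first counter-example
was found by Col\c{t}oiu and Diederich \cite{cd}. For homogeneous functions
of degrees $d_i$ on the cone over a curve, Brenner showed that $T$ is not
Stein if $d_0>d_1+d_2$ and affine if $d_0<d_1+d_2$. The case of equality,
about which he asks, leads to Stein non-affine varieties like those of Serre
and Neeman \cite{neeman}; it is covered by the theory of affine line bundles
on curves, see \cite{ueda}, \cite{takakura}. All these arguments need the
grading, since they take place on a ruled surface. A non-graded instance is
the non-Stein manifold of C\oe ur\'e and Loeb \cite{cl}. It is a principal
$\CC$-bundle over a punctured cusp \cite{zaffran}, and it was recently
realized as an open subset of a Stein space \cite{preda}, \cite{ko}.

In this paper we answer the question for $n=2$ without any assumption on the
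singularity or on the functions. The space $T$ is a principal $\CC$-bundle
over $X-P$. It fails to be Stein if and only if it extends to a resolution
and is trivial on each exceptional curve, see Theorem \ref{main}. Hence a
singularity carries a counter-example of this form if and only if its
geometric genus exceeds the sum of the genera of the exceptional curves
(Corollary \ref{which}). Among the Gorenstein singularities this excludes
only the rational double points and the simple elliptic singularities
(Corollary \ref{gorenstein} and Example \ref{double}).

For $n\geq3$ new phenomena occur. In the graded case the affineness of $T$
is decided by the Harder--Narasimhan filtration of the syzygy bundle
\cite{brennerplus}, but the Stein property is not. We give the exact
criterion for $n=3$, and for all $n$ in genus $\leq1$, see Theorem
\ref{graded}. Without a grading, the restrictions to the exceptional curves
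do not decide the question even for $n=3$, see Example \ref{cusp}. We do not
obtain a criterion for all $n$.

The proofs use a metric of the type introduced by Saper \cite{saper}, and a
maximum principle like the one in the proof of the corona theorem by
Berndtsson and Ransford \cite{br}.

\bigskip\noindent
{\bf 1. Forcing equations.}
We keep the notation of the introduction, put $U=X-P$, and write
$p:W\to X$ for the projection. The exact sequence
$$0\longrightarrow S\longrightarrow\OO_U^n
\stackrel{f_1,\ldots,f_n}{\longrightarrow}\OO_U\longrightarrow0$$
defines a vector bundle $S$ on $U$. The space $T$ is an affine bundle under
$S$, and its class $c\in H^1(U,S)$ is the image of $f_0$ under the
connecting homomorphism (signs will play no role). For $n=2$ we have
$S\cong\OO_U$ and $c=[f_0/f_1f_2]$. In this case $f_0\mapsto c$ identifies
$\OO_{X,P}/(f_1,f_2)$ with the space of classes in $H^1(U,\OO)$ which are
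annihilated by $f_1$ and $f_2$.

We write $\Lv\varphi$ for the Levi form of $\varphi$. Inequalities between
forms are meant to hold after evaluation on each $(1,0)$-vector $v$. Thus,
for a $(0,1)$-form $\alpha$, the symbols $|\alpha|$ and $|\partial\alpha|$
stand for $|\alpha(\bar v)|$ and $|\partial\alpha(v,\bar v)|$.

Consider an affine bundle under $S$ over a manifold. The difference to a
smooth section is an $S$-valued function $\xi$ on the total space, which we
call a {\em fiber coordinate}. The form $\alpha=\db\xi$ comes from the base
and represents the class of the bundle, and every Dolbeault representative
occurs in this way. For a hermitian metric on $S$ with curvature $\Theta$
and with $(1,0)$-part $\nabla$ of the Chern connection we have
\begin{equation}\label{square}
\Lv|\xi|^2=|\nabla\xi|^2+|\db\xi|^2
+2\operatorname{Re}\langle\nabla\db\xi,\xi\rangle
-\langle\Theta\xi,\xi\rangle .
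\end{equation}
When a tangent vector of the base is lifted, the value of $\nabla\xi$ may be
prescribed freely. If $S$ is flat we compute in flat frames. The function
$(1+|\xi|^2)^{1/2}$ has gradient of length $\leq1$ and real Hessian
$\geq(1+|\xi|^2)^{-3/2}$. For unitary flat $S$ this gives
\begin{equation}\label{root}
\Lv\,(1+|\xi|^2)^{1/2}\geq
\frac{|\partial\xi|^2+|\db\xi|^2}{2(1+|\xi|^2)^{3/2}}-|\partial\db\xi| .
\end{equation}
Both formulas hold for any smooth $S$-valued function $\xi$.

\begin{lemma}\label{glue}
Let $B$ be a neighborhood of $P$ and let $\Phi$ be a continuous
plurisubharmonic function on $p^{-1}(B-P)$ which tends to $+\infty$ at $H$.
Suppose that $\Phi/(1+|t|^2)$ is bounded above over each compact subset of
$B-P$. Then $T$ is Stein.
\end{lemma}

\proof
Choose $P\in B'\Subset B$ and $K>0$ such that $\Phi<K(1+|t|^2)$ over a
neighborhood of $\partial B'$. The function which equals
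$\max(\Phi,K(1+|t|^2))$ over $B'-P$ and $K(1+|t|^2)$ elsewhere is positive
and plurisubharmonic on $T$. Adding a strictly plurisubharmonic exhaustion
of $W$ we get a continuous strictly plurisubharmonic exhaustion of $T$. So
$T$ is Stein by \cite{narasimhan}.
\qed

\begin{lemma}\label{max}
Let $\varphi$ be a smooth strictly plurisubharmonic function on a manifold
of positive dimension, and let $r$ be a smooth real function with
$r(x)\leq0$. If $r(x)=0$, suppose that $dr(x)\neq0$ and that some vector $v$
at $x$ satisfies $\partial r(v)=0$ and $\Lv r(v)<0$. Then the restriction of
$\varphi$ to $\{r\leq0\}$ has no local maximum at $x$.
\end{lemma}

\proof
It is enough to find an embedded disc through $x$ inside $\{r\leq0\}$. This
is clear if $r(x)<0$. Otherwise take a disc $\gamma$ tangent to $v$. Since
$\partial r(x)\neq0$, its second derivative can be chosen such that
$r(\gamma(\zeta))=\Lv r(v)|\zeta|^2+o(|\zeta|^2)$.
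\qed

\begin{corollary}\label{disc}
Let $\xi$ be a fiber coordinate on a principal $\CC$-bundle over a disc,
let $\alpha=\db\xi$, and let $w$ be a smooth real function on the disc.
Suppose that at the center
\begin{equation}\label{barrier}
\Lv w>e^{-w}\bigl(|\partial\alpha|+2|\alpha||\partial w|\bigr)
+e^{-2w}|\alpha|^2 .
\end{equation}
Then the restriction of a smooth strictly plurisubharmonic function to
$\{|\xi|\leq e^w\}$ has no local maximum over the center.
\end{corollary}

\proof
We only have to consider points with $|\xi|=e^w$. Let $r=\log|\xi|-w$. Lift
the tangent vector of the disc such that
$\partial\xi/\xi=2\partial w-\bar\alpha/\bar\xi$. Then $\partial r=0$, and
$$\Lv r=\operatorname{Re}\Bigl(\frac{\partial\alpha}{\xi}
-\frac{\partial\xi\cdot\alpha}{\xi^2}\Bigr)-\Lv w<0 .$$
Now apply Lemma \ref{max}.
\qed

\medskip\noindent
We also recall a lemma of Gieseker. Here $\PP(V)$ is the bundle of lines in
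$V$.

\begin{lemma}\label{ample}
Let $0\to N\to V\to\OO\to0$ be a non-split sequence of vector bundles on a
smooth projective curve, with $N^*$ ample. Then $\PP(N)$ is an ample divisor
on $\PP(V)$, and the affine bundle $\PP(V)-\PP(N)$ is an affine variety.
\end{lemma}

\proof
We have to show that the nef bundle $V^*$ is ample. Otherwise it has a
stable quotient $G$ of degree zero \cite{hartshorne}. The map
$\OO\to V^*\to G$ is not zero, because $G$ is not a quotient of $N^*$. So it
is an isomorphism and the sequence splits.
\qed

\bigskip\noindent
{\bf 2. Classes on the resolution.}
Let $\pi:Y\to X$ be a proper modification which is an isomorphism over $U$,
such that $Y$ is smooth along $E=\pi^{-1}(P)$ and
$E=E_1\cup\ldots\cup E_m$ is a curve with simple normal crossings. We call
this a {\em resolution at $P$}. There is a divisor $A=\sum a_iE_i$,
$a_i\geq1$, such that $\OO(-A)$ is positive and globally generated near $E$.
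Since $E$ is connected, there is also a $\QQ$-divisor
\begin{equation}\label{F}
F=\sum b_iE_i\quad\mbox{with all } b_i>0
\mbox{ and } F\cdot E_j>0 \mbox{ for } j\neq1 .
\end{equation}
Indeed, take $b_i=K^{-e_i}$, where $e_i$ is the distance from $E_i$ to $E_1$
in the dual graph and $K$ is an integer larger than all $|E_j^2|$.

In this section we work on a fixed compact neighborhood of $E$, with a
hermitian metric $\omega$. We write $a\lesssim b$ if $a\leq Cb$ with a
constant $C$ independent of the point, the tangent vector and the parameters
$L,R$ used below, and $a\asymp b$ if $a\lesssim b\lesssim a$.

Let $s_i$ be the canonical section of $\OO(E_i)$. Choose hermitian metrics
such that $\ell_i=-\log|s_i|^2\geq1$ and
$\Lv(-\sum a_i\ell_i)\gtrsim\omega$ outside $E$. The forms $\Lv\ell_i$
extend smoothly across $E$. Put
$$\lambda=\sum_i\ell_i,\qquad
\Omega=\frac{\omega}{\lambda}
+\frac{1}{\lambda^2}\sum_i|\partial\ell_i|^2 .$$
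For large $\lambda_0$ the sets $\{\lambda\geq\lambda_0\}$ are punctured
compact neighborhoods of $P$.

Let $\lambda_k=\sum_ia_i\ell_i+\delta\ell_k$ for $k=1,\ldots,m$, with a
small fixed $\delta>0$. Then $\Lv(-\lambda_k)\gtrsim\omega$ and
$\lambda_k\asymp\lambda$, and the $\ell_i$ are linear combinations of the
$\lambda_k$. For a function $h(x)$ of one variable put
$[h]=\sum_kh(\lambda_k)$. From
$\Lv[h]=\sum_k(h'(\lambda_k)\Lv\lambda_k
+h''(\lambda_k)|\partial\lambda_k|^2)$ we get, for $L\geq1$,
\begin{equation}\label{potentials}
\begin{aligned}
\Lv[-\log x]&\gtrsim\Omega, &
\Lv[-\sqrt x\,]&\gtrsim\sqrt\lambda\,\Omega,\\
\Lv[1/x]&\gtrsim\lambda^{-1}\Omega, &\qquad
\Lv[-\log(1+x/L)]&\gtrsim\frac{\lambda^2}{(L+\lambda)^2}\,\Omega .
\end{aligned}
\end{equation}
Moreover $|\partial[1/x]|\lesssim\lambda^{-1}\Omega^{1/2}$ and
$|\partial[-\log(1+x/L)]|\lesssim\Omega^{1/2}$.

The sets $V_i=\{\ell_i\geq\lambda/2m\}$ cover the complement of $E$. Let $Z$
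be the union of the intersections $V_i\cap V_j$, $i\neq j$, and let $1_Z$ be
its characteristic function. The points of $Z$ with large $\lambda$ are
close to the nodes of $E$.

\begin{lemma}\label{normalform}
Let $\Lambda$ be a unitary flat line bundle near $E$ and let $c$ be a class
in $H^1(\Lambda)$ on a neighborhood of $E$. Then outside $E$ it has a
representative $\alpha$ with the following properties.
\begin{enumerate}
\item $|\partial\alpha|\lesssim(\lambda^{-1}+1_Z)\,\Omega$.
\item If $c|_{E_i}=0$ for all $i$, then
$|\alpha|\lesssim(\lambda^{-1}+1_Z)\,\Omega^{1/2}$.
\item If $c|_{E_1}\neq0$, then there are a smooth real function $\mu$
outside $E$ and a constant $C$ such that $\mu\geq\lambda/C-C$ and
$|\alpha|^2+\Lv\mu\geq-C\,\Omega$.
\end{enumerate}
\end{lemma}

\proof
The form
$\nu_i=|s_i|^2\omega+|\nabla s_i|^2=|s_i|^2(\omega+|\partial\ell_i|^2)$ is
smooth and semipositive, and it vanishes exactly on the tangent vectors of
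$E_i$. On $V_i$ we have $|s_i|^2\leq e^{-\lambda/2m}$. For $i\neq j$ the
form $\nu_i+\nu_j$ is positive definite by transversality. Hence
\begin{equation}\label{small}
\nu_i\lesssim\lambda^{-4}\Omega\ \mbox{ on } V_i,\qquad
\omega\lesssim\Omega\ \mbox{ on } Z,\qquad
\omega\leq\lambda\Omega\ \mbox{ everywhere.}
\end{equation}
Let $\gamma$ be a smooth function which vanishes for $x\leq1/2m$ and is
positive otherwise, and put
$\chi_i=\gamma(\ell_i/\lambda)/\sum_j\gamma(\ell_j/\lambda)$. This is a
partition of unity outside $E$, and $\chi_i=1$ near each point of $V_i-Z$.
Since $\chi_i$ is a smooth function of $(\ell_1,\ldots,\ell_m)$, homogeneous
of degree zero, we have $|\partial\chi_i|^2+|\Lv\chi_i|\lesssim\Omega$.
Together with (\ref{small}) this shows the following. If $g_1,\ldots,g_m$
are functions or sections of $\Lambda$ which are smooth across $E$, then
$g=\sum\chi_ig_i$ is bounded and satisfies
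\begin{equation}\label{patch}
g=g_i\ \mbox{ near } V_i-Z,\qquad
|\db g|^2+|\partial\db g|\lesssim\Omega\ \mbox{ on } Z .
\end{equation}
The $g_i$ need not agree at the nodes. This is what allows cycles in the
dual graph.

Let $\alpha_0$ be a smooth representative of $c$. Choose $g_i$ such that the
pull-back $\bar\eta_i$ of $\alpha_i=\alpha_0-\db g_i$ to $E_i$ is harmonic,
that is, antiholomorphic in flat frames. Put $\alpha=\alpha_0-\db g$. On $Z$
the estimates (i) and (ii) follow from (\ref{small}) and (\ref{patch}). On
$V_i-Z$ we have $\alpha=\alpha_i$. The pull-back of $\partial\alpha_i$ to
$E_i$ vanishes, so there
$$|\partial\alpha_i|\lesssim(\nu_i\,\omega)^{1/2}
\lesssim\lambda^{-1}\Omega .$$
If $\eta_i=0$, then also
$|\alpha_i|\lesssim\nu_i^{1/2}\lesssim\lambda^{-1}\Omega^{1/2}$. This proves
(i) and (ii).

\smano
(iii). The smooth form $\Theta=\Lv(\sum b_i\ell_i)$ is a curvature form of
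the divisor $F$ from (\ref{F}). For $j\neq1$ choose a smooth function
$\varphi_j$ such that $\Theta_j=\Theta+\Lv\varphi_j$ is positive on $E_j$.
Choose $\varphi_1$ such that the pull-back of
$\Theta_1=\Theta+\Lv\varphi_1$ to $E_1$ is positive at the finitely many
zeros of $\eta_1$. For small $\varepsilon>0$ and all $j$, the form
$|\alpha_j|^2+\varepsilon\Theta_j$ is then positive on the tangent vectors
of $E_j$. By compactness it is $\geq-C\nu_j$ everywhere. Put
$\mu=\varepsilon(\sum b_i\ell_i+\sum\chi_j\varphi_j)$. The required
inequality holds on $V_j-Z$ by the first estimate in (\ref{small}), and on
$Z$ by the second one and (\ref{patch}).
\qed

\begin{proposition}\label{stein}
In the situation of Lemma {\rm\ref{normalform}} suppose that
$c|_{E_1}\neq0$. Then, over a punctured neighborhood of $P$, the affine
bundle of $c$ carries a continuous plurisubharmonic function $\Phi$ with
$\Phi\geq\lambda/C-C$ which grows at most quadratically along the fibers,
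uniformly over compact sets.
\end{proposition}

\proof
Take $\alpha$ and $\mu$ from Lemma \ref{normalform} and a fiber coordinate
with $\db\xi=\alpha$. By (\ref{root}) and (\ref{potentials}), for large
$K_0$ the function
$$u=(1+|\xi|^2)^{1/2}+K_0[-\log x]$$
satisfies $\Lv u\geq\Omega$. Let $u_+=\max(u,0)$. Then
$\Lv(u_+^2)\geq2u_+\Omega$, and $1+|\xi|\lesssim u_++\sqrt\lambda$. By
(\ref{square}) and Lemma \ref{normalform},
$$\Lv(|\xi|^2+\mu)\geq|\alpha|^2+\Lv\mu-2|\xi||\partial\alpha|
\geq-C(1+|\xi|)\,\Omega .$$
Hence, by (\ref{potentials}),
$$\Phi=|\xi|^2+\mu+K\bigl(u_+^2+[-\sqrt x\,]\bigr)$$
is plurisubharmonic for large $K$. Its only unbounded negative term is of
order $\sqrt\lambda$, so it has the stated growth.
\qed

\begin{proposition}\label{nonstein}
Let $c\in H^1(Y,\OO)$ and suppose that $c|_{E_i}=0$ for all $i$. Then the
principal $\CC$-bundle over $U$ defined by $c$ is not Stein.
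\end{proposition}

\proof
Take $\db\xi=\alpha$ as in Lemma \ref{normalform}. Choose a section of
$\OO(-A)$ which generates this sheaf at all nodes of $E$, and regard it as a
function $f\not\equiv0$. Then $|f|^2\lesssim e^{-\lambda}$. For large
$\lambda_0$ we also have $-\log|f|\lesssim\lambda$ on
$Z\cap\{\lambda\geq\lambda_0\}$.

Let $L$ be large and such that $e^{-L}$ is a regular value of $f$. On the
compact piece of curve
$$\Gamma_L=\{f=e^{-L},\ \lambda\geq\lambda_0\}$$
we have $\lambda\lesssim L$, and on $\Gamma_L\cap Z$ we have
$\lambda\asymp L$. For $R\geq1$ put
$$w=\log R+[1/x]+[-\log(1+x/L)] .$$
On $\Gamma_L$ we get $e^w\asymp R$ and $|\partial w|\lesssim\Omega^{1/2}$,
and $\Lv w\gtrsim(\lambda^{-1}+1_Z)\Omega$ by (\ref{potentials}). By Lemma
\ref{normalform} the right hand side of (\ref{barrier}) is
$\lesssim R^{-1}(\lambda^{-1}+1_Z)\Omega$. So we can fix $R$, independently
of $L$, such that (\ref{barrier}) holds along $\Gamma_L$.

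Suppose that the bundle has a smooth strictly plurisubharmonic exhaustion
$\varphi$. Let $\Sigma_L$ be the compact set $\{|\xi|\leq e^w\}$ over
$\Gamma_L$. By Corollary \ref{disc}, the maximum of $\varphi$ on $\Sigma_L$
is attained over $\{\lambda=\lambda_0\}$, hence in a compact set which does
not depend on $L$. So all $\Sigma_L$ lie in one sublevel set of $\varphi$.
This is impossible, because the curves $\Gamma_L$ come arbitrarily close to
$E$.
\qed

\bigskip\noindent
{\bf 3. The criterion for two functions.}
In this section $n=2$ and $c=[f_0/f_1f_2]$. Let $Y$ be a resolution at $P$.
The space $H^1(Y,\OO)=(R^1\pi_*\OO)_P$ does not depend on $Y$, and its
dimension is the geometric genus $p_g$. The restriction
$H^1(Y,\OO)\to H^1(U,\OO)$ is injective, see \cite{laufer1}. It remains to
treat the classes which do not lie in its image.

\begin{proposition}\label{pole}
Suppose that $c$ does not extend to $Y$. Then over a punctured neighborhood
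of $P$ there are holomorphic functions $g_1,g_2$ on $T$, polynomial of
bounded degree along the fibers, with $g_1f_1+g_2f_2=1$.
\end{proposition}

\proof
After blowing up we may assume that $(f_1,f_2)\OO_Y=\OO(-D_0)$ is
invertible. Then $f_0/f_1f_2$ defines a class in $H^1(Y,\OO(2D_0))$.

Consider the $\QQ$-divisors $D=\sum d_iE_i$ such that $D\cdot E_i<0$ for all
$i$ and $c$ comes from $H^1(Y,\OO(\lfloor D\rfloor))$. Large multiples of
$A$ are examples, and all such $D$ have positive coefficients. Choose one
with $\lfloor D\rfloor$ minimal. By assumption $\lfloor D\rfloor\neq0$.
Increase the $d_i$ slightly such that the largest of the ratios
$\lfloor d_i\rfloor/d_i$ occurs for only one index, say $i=1$, and then
multiply $D$ by this ratio. This does not change $\lfloor D\rfloor$, and now
$d_1$ is the only integral coefficient. Thus
$\lfloor(1-\varepsilon)D\rfloor=\lfloor D\rfloor-E_1$ for small
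$\varepsilon>0$. By minimality, a preimage
$\tilde c\in H^1(Y,\OO(\lfloor D\rfloor))$ of $c$ has non-zero restriction
to $E_1$.

Choose $k$ such that $kD$ is integral and $\OO(-kD)$ is generated near $E$
by finitely many functions. Adjoining their $k$-th roots we get a finite
surjective map of normal germs $(X',P')\to(X,P)$. Let $Y'$ be a resolution
at $P'$ with a map $q:Y'\to Y$, and let $E'_j$ be its exceptional curves,
where $E'_1$ maps onto $E_1$. The divisor $q^*D$ is integral. The line
bundle $N=\OO(q^*D)$ has degree $\leq0$ on all $E'_j$ and degree $<0$ on
$E'_1$.

Let $c'\in H^1(Y',N)$ be the image of $\tilde c$. We claim that
$c'|_{E'_1}\neq0$. Let $q_1:E'_1\to E_1$ be the induced map, and let
$\Delta$ be the restriction of $D-\lfloor D\rfloor$ to $E_1$. Then
$$N|_{E'_1}=q_1^*\bigl(\OO(\lfloor D\rfloor)|_{E_1}\bigr)
\otimes\OO(q_1^*\Delta).$$
The coefficients of $\Delta$ are $<1$. Hence the normalized trace splits the
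inclusion $\OO_{E_1}\to q_{1*}\OO(q_1^*\Delta)$, and the claim follows.

Let $0\to N\to V\to\OO\to0$ be the extension given by $c'$. Choose $F$ on
$Y'$ as in (\ref{F}) and pull it back to $\PP(V)$. The divisor $\PP(N)$ is
ample on $\PP(V)|_{E'_1}$ by Lemma \ref{ample}. On the other curves $E'_j$
the bundle $V^*$ is nef and $F$ has positive degree. So for small rational
$\varepsilon>0$ the divisor $\PP(N)+\varepsilon F$ is ample on the fiber of
$\PP(V)$ over $P'$, and hence relatively ample near $P'$. Let $s$ be the
canonical section of an integral multiple $G$ of it. The set $\{s\neq0\}$ is
the pull-back of $T$ to $X'-P'$.

The section $s$ vanishes on the zero set of $f_1,f_2$. By the
Nullstellensatz and the relative Serre vanishing theorem, for large $l$ we
have $s^l=\sigma_1f_1+\sigma_2f_2$ with sections $\sigma_i$ of $\OO(lG)$
over a neighborhood of $P'$. The functions $\sigma_i/s^l$ are polynomial
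along the fibers, and their normalized traces on $T$ are the required $g_i$.
\qed

\begin{theorem}\label{main}
Let $X$ be a connected normal Stein surface and let $f_0,f_1,f_2$ be
holomorphic functions with $V(f_1,f_2)=\{P\}$. Let
$W=V(f_1t_1+f_2t_2+f_0)\subset X\times\CC^2$, $H=p^{-1}(P)$ and
$c=[f_0/f_1f_2]\in H^1(X-P,\OO)$. Let $Y$ be a resolution at $P$ with
exceptional curves $E_i$. Then the following hold.
\begin{enumerate}
\item If $c$ does not extend to $Y$, then $W-H$ is Stein.
\item If $c$ extends to $Y$ and $c|_{E_i}\neq0$ for some $i$, then $W-H$ is
Stein.
\item If $c$ extends to $Y$ and $c|_{E_i}=0$ for all $i$, then $W-H$ is not
Stein.
\end{enumerate}
If $X$ is an affine variety and the $f_i$ are regular functions, then $W-H$
is affine exactly in case {\rm(i)}.
\end{theorem}

\proof
In case (i) we apply Lemma \ref{glue} to $\log(|g_1|^2+|g_2|^2)$, with the
$g_i$ from Proposition \ref{pole}. This function is
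$\geq-\log(|f_1|^2+|f_2|^2)$. In case (ii) we apply Lemma \ref{glue} to the
function from Proposition \ref{stein}. Case (iii) is Proposition
\ref{nonstein}.

In the algebraic case, $T$ is affine if and only if $g_1f_1+g_2f_2=1$ is
solvable with regular functions on $T$. The functions of degree $\leq k$
along the fibers form a vector bundle on $U$. Its direct image on $X$ is
coherent and reflexive, and its formation commutes with passing to the
analytic space. By faithful flatness, $T$ is therefore affine if and only if
the conclusion of Proposition \ref{pole} holds. This settles case (i).

If $c$ extends to $Y$, then this vector bundle extends to $Y$ as a
successive extension of trivial line bundles. Since
$H^0_E(\OO_Y)=H^1_E(\OO_Y)=0$, its sections extend across $E$. So $g_1,g_2$
would be holomorphic over $E$, where $f_1$ and $f_2$ vanish, and $T$ is not
affine (compare \cite[Theorem 6.8]{brennerbundles}).
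\qed

\medskip\noindent
Let $g$ be the sum of the genera of the $E_i$. The restriction map
$H^1(Y,\OO)\to\bigoplus_iH^1(E_i,\OO)$ is surjective, so its kernel $M$ is
an $\OO_{X,P}$-module of length $p_g-g$.

\begin{corollary}\label{which}
The pair $(W,H)$ is a counter-example to the hypersection problem if and
only if $0\neq c\in M$. A normal surface singularity carries such a
counter-example if and only if $p_g>g$.
\end{corollary}

\proof
If $c=0$, then $W\to X$ has a section, and this surface meets $T$ in the
non-Stein space $X-P$. If $c\neq0$, then every analytic surface in $W$ meets
$T$ in a Stein space \cite[Proposition 3]{brenner}. Note that $H\cong\CC^2$
as soon as $T\neq W$. So the first statement follows from Theorem
\ref{main}. If $f_1,f_2$ lie in a high power of the maximal ideal, they
annihilate $M$, and every class in $M$ has the form $[f_0/f_1f_2]$.
\qed

\begin{corollary}\label{gorenstein}
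Suppose that $\OO_{X,P}$ is Gorenstein and that $f_0$ generates the socle of
$\OO_{X,P}/(f_1,f_2)$. Then case {\rm(i)} holds if $P$ is a smooth point or
a rational double point, and case {\rm(ii)} holds if $P$ is simple elliptic.
For all other singularities $(W,H)$ is a counter-example to the hypersection
problem.
\end{corollary}

\proof
The classes in $H^1(U,\OO)$ which are annihilated by the maximal ideal are
the multiples of $c$. So $c$ lies in every non-zero submodule of finite
length. The three cases are therefore $p_g=0$, $p_g=g>0$ and $p_g>g$. In the
second one the maximal ideal annihilates
$H^1(Y,\OO)\cong\bigoplus H^1(E_i,\OO)$, so $p_g=g=1$. For a Gorenstein
singularity this means that it is simple elliptic \cite{laufer2}.
\qed

\bigskip\noindent
{\bf 4. The graded situation.}
Now let $X$ be a normal affine cone over a smooth projective curve $\Gamma$,
and let $f_0,\ldots,f_n$ be homogeneous, with $n$ arbitrary. In this section
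$S$ denotes the bundle of syzygies of total degree $\deg f_0$ on $\Gamma$,
and $c\in H^1(\Gamma,S)$ is the class of $f_0$. The space $T$ is a principal
$\CC^*$-bundle over the affine bundle $T_c\to\Gamma$
\cite[Proposition 5]{brenner}. By \cite{matsushima} it is Stein if and only
if $T_c$ is.

Every pair $(S,c)$ with $\det S$ trivial and $\operatorname{rk}S=n-1$
occurs. For if $e$ is large, then $n$ general sections of $S^*(e)$ give an
exact sequence $0\to S\to\OO(e)^n\to\OO(ne)\to0$, and $H^1(\OO(e))=0$.

Let $S^>\subset S^\geq$ be the parts of positive and of non-negative slope
in the Harder--Narasimhan filtration. Let $S^\rad$ be the common kernel of
all maps from $S^\geq$ to stable bundles of degree zero. Then
$S^>\subset S^\rad\subset S^\geq$. The quotient $S^\geq/S^\rad$ is
polystable of degree zero, hence unitary flat \cite{ns}.

\begin{theorem}\label{graded}
In the graded situation the following hold.
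\begin{enumerate}
\item If $c$ comes from $H^1(\Gamma,S^>)$, then $W-H$ is not Stein.
\item If $c$ does not come from $H^1(\Gamma,S^\rad)$, then $W-H$ is Stein.
\item Suppose that $n\leq3$ or that $\Gamma$ has genus $\leq1$. Then $W-H$
is Stein if and only if $c$ does not come from $H^1(\Gamma,S^\rad)$.
\end{enumerate}
\end{theorem}

\proof
A bundle on $\Gamma$ whose Harder--Narasimhan slopes are positive is ample
and has a metric of positive curvature \cite{hartshorne}, \cite{umemura}. We
write $z$ for a local coordinate on $\Gamma$.

\smano
(i). If $c=0$, then $T_c$ contains a compact curve. Otherwise we pass to an
affine subbundle and assume that $S$ has positive curvature. Let
$r=|\xi|^2-R^2$. At a point of $\{r=0\}$ there is a vector with $dz=1$,
$\partial r=0$ and $|\nabla\xi|\leq|\alpha|$. For large $R$ it has
$\Lv r<0$ by (\ref{square}). By Lemma \ref{max}, a strictly
plurisubharmonic function would have no maximum on the compact set
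$\{r\leq0\}$.

\smano
(ii). An affine bundle over a Stein manifold is Stein, so we may replace $S$
by $S/S^\rad$. Then $c\neq0$ and $0\to\Lambda\to S\to N\to0$, where
$\Lambda$ is unitary flat and $N^*$ is ample or zero. If the image of $c$ in
$H^1(N)$ is not zero, we conclude by Lemma \ref{ample}. Otherwise $T_c$ has
coordinates $b\in N$, $\xi\in\Lambda$ with
$$\db b=0,\qquad\db\xi=\bar\eta+\vartheta b .$$
Here $\bar\eta\neq0$ is harmonic and $\vartheta$ represents the extension.
For a metric of negative curvature on $N$ we have, where $b\neq0$,
$$\Lv|b|\gtrsim|\nabla b|^2/|b|+|b||dz|^2
\gtrsim|\nabla b||dz|+|b||dz|^2\gtrsim|\partial\db\xi| .$$
By (\ref{root}), $u=(1+|\xi|^2)^{1/2}+K|b|$ is a plurisubharmonic exhaustion
for large $K$. On each sublevel set, $\Lv u$ dominates a positive multiple
of $|\partial\xi|^2+|\nabla b|^2+|\eta|^2$. If $N\neq0$, these inequalities
extend across the analytic set $\{b=0\}$ because $u$ is continuous. Let $v$
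be a smooth function on $\Gamma$ which is strictly subharmonic at the zeros
of $\eta$. Then $\chi(u)+v$ is a strictly plurisubharmonic exhaustion if the
convex function $\chi$ increases fast enough.

\smano
(iii). Suppose that $c$ comes from $S^\rad$. In genus zero $S^\rad=S^>$. In
genus one the map $H^1(S^\rad/S^>)\to H^1(S^\geq/S^>)$ is zero by the
classification in \cite{atiyah}. In both cases (i) applies.

If $S$ has rank $\leq2$ and $S^\rad\neq S^>$, then $S$ is a non-split
extension $0\to\Lambda_1\to S\to\Lambda_2\to0$ of unitary flat line bundles,
and $c$ comes from $\Lambda_1$. With harmonic representatives we get
coordinates $b\in\Lambda_2$, $\xi\in\Lambda_1$ such that in flat frames
$$\db b=0,\qquad\db\xi=(\bar\eta+b\,\bar\theta)\,d\bar z ,$$
where $\eta$ and $\theta\not\equiv0$ are holomorphic. Dividing $b$ and $\xi$
by a large constant makes $\eta$ small and does not change $\theta$. So we
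may assume that $23|\eta|^2-|\theta|^2/9$ has negative integral over
$\Gamma$. Then there is a smooth function $v>0$ on $\Gamma$ with
$v_{z\bar z}>23|\eta|^2-|\theta|^2/9$ everywhere. Put
$$x=|b|^2,\quad G=L(1-x)^4,\quad r=|\xi|^2-G-v,\quad
\Sigma_L=\{x\leq1,\ r\leq0\}.$$
At a point with $r=0$ and $x<1$ we choose the vector with
$$dz=1,\qquad db=-\frac{1-x}{3}\,\frac{\xi\,\theta}{|\xi|^2},\qquad
\partial r=0 .$$
We have $G_b=-4\bar bG/(1-x)$ and $G_{b\bar b}=(16x-4)G/(1-x)^2$. Write
$o(1)$ for terms which tend to zero as $G\to\infty$, uniformly in $L$. Then
$G/|\xi|^2=1+o(1)$, and the equation
$$\partial r=\bar\xi\,\partial\xi+\xi(\eta+\bar b\theta)-G_b\,db-v_z=0$$
gives $|\partial\xi|=|\bar b\theta/3-\eta|+o(1)$. By (\ref{square}),
\begin{align*}
\Lv r&=|\bar b\theta/3-\eta|^2+|\bar b\theta+\eta|^2
-\tfrac23(1-x)|\theta|^2-\tfrac19(16x-4)|\theta|^2-v_{z\bar z}+o(1)\\
&\leq-\tfrac29|\theta|^2+3|\theta||\eta|+2|\eta|^2-v_{z\bar z}+o(1)\\
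&\leq-\tfrac19|\theta|^2+23|\eta|^2-v_{z\bar z}+o(1).
\end{align*}
This is negative for $G>G_0$, with $G_0$ independent of $L$. By Lemma
\ref{max}, a strictly plurisubharmonic exhaustion would attain its maximum
on $\Sigma_L$ in the fixed compact set
$\{x\leq1,\ |\xi|^2\leq G_0+v\}$. But $\Sigma_L$ contains the points with
$b=0$ and $|\xi|^2=L$. Hence $T_c$ is not Stein.
\qed

\bigskip\noindent
{\bf 5. Examples.}

\begin{example}\label{double}
Let $h(x,y)$ be a reduced polynomial with $h(0)=0$. Take $X=V(z^2+h)$,
$f_1=x$, $f_2=y$ and $f_0=z$. Eliminating $z$ we get
$$W=V\bigl((xt_1+yt_2)^2+h(x,y)\bigr)\subset\CC^4,\qquad H=V(x,y).$$
By Corollary \ref{gorenstein}, $W-H$ is affine if the curve $V(h)$ is smooth
or has a simple singularity at the origin. It is Stein but not affine for
the types $\tilde E_7$ and $\tilde E_8$, for instance for $h=x^4+y^4$ and
$h=x^3+y^6$. Every other $h$ gives a counter-example to the hypersection
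problem, for instance $h=x^3+y^7$, or $h=x^4+x^2y^2+y^5$, which is not
quasi-homogeneous.
\end{example}

\begin{example}\label{radical}
Let $\Gamma$ have genus $\geq2$, and let $\bar\theta,\bar\eta\in
H^1(\Gamma,\OO)$ be linearly independent. Let $S$ be the extension of $\OO$
by $\OO$ with class $\bar\theta$, and let $c$ be the image of $\bar\eta$.
Then $S$ is semistable of degree zero and $c\neq0$. In contrast to the case
of rank one, $T_c$ is not Stein, by Theorem \ref{graded}(iii).

On the other hand, the equivalence in (iii) fails for $n=6$. Let $\eta$ be a
column of three linearly independent holomorphic forms on a curve of genus
$\geq3$, and consider the nilpotent matrices
$$B(b)=\begin{pmatrix}0&b_1&0\\ b_2&0&b_1\\ 0&-b_2&0\end{pmatrix},
\qquad b\in\CC^2 .$$
The equations $\db b=0$, $\db\xi=(1+B(b))\bar\eta$ define an affine bundle
$T_c$ under an extension $0\to\OO^3\to S\to\OO^2\to0$. No non-zero row
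vector annihilates all $B(b)$. Hence $S^\rad=\OO^3$, and $c$ comes from
$S^\rad$. But the coordinate $(1+B(b))^{-1}\xi$ shows that
$T_c\cong\CC^2\times T_{\bar\eta}$, and this is Stein by Theorem
\ref{graded}(ii).
\end{example}

\begin{example}\label{cusp}
We show that for $n=3$ the restrictions to the exceptional curves do not
decide the Stein property. Let $X_0$ be a Hilbert modular cusp
\cite{hirzebruch}. Its regular part is the quotient of
$\{y_j=\operatorname{Im}z_j>0\}\subset\CC^2$ by a lattice of real
translations and by $(z_1,z_2)\mapsto(\epsilon z_1,\epsilon^{-1}z_2)$, where
$\epsilon>1$. We choose it such that it is resolved by a cycle of at least
three smooth rational curves.

Let $(X,P)\to X_0$ be a finite map of normal germs such that a resolution
$Y$, mapping to that of $X_0$, has an exceptional curve $E_1$ of positive
genus. A double cover whose branch curve meets one curve of the cycle
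transversally in at least four points will do. For $a\in\CC^*$ let
$\Lambda_a$ be the pull-back to $Y$ of the flat line bundle with monodromy
$a$ around the cycle. It is trivial on each $E_i$. Let
$c\in H^1(Y,\Lambda_a)$ satisfy $c|_{E_1}\neq0$. The restrictions $c|_{E_i}$
may be prescribed, independently of $a$.

Put $S=\Lambda_a\oplus\Lambda_a^{-1}$. Take three general sections of
$\mathfrak m_P^k\,\pi_*S^*$, where $k\geq1$ and $\mathfrak m_P^kc=0$. After
shrinking $X$ they give an exact sequence $0\to S\to\OO^3\to\OO\to0$ on $U$,
and $(c,0)$ maps to zero in $H^1(U,\OO^3)$. So $(c,0)$ is the class of a
forcing equation with $n=3$. We claim:
$$W-H\mbox{ is Stein for }|a|=1,\quad
\mbox{and it is not Stein for }|a|\geq\epsilon^2 .$$
The first statement follows from Proposition \ref{stein} and Lemma
\ref{glue}.

For the second it suffices to consider the affine line bundle of $c$, which
is closed in $W-H$. Write $|a|=\epsilon^s$ with $s\geq2$. Let $\xi$ be a
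fiber coordinate which is smooth across $E$. Then $|\xi|y_1^{-s}$ is well
defined. In the charts of the resolution of $X_0$, the $y_j$ are linear
combinations with positive coefficients of $-\log|\zeta_1|$ and
$-\log|\zeta_2|$, where $\zeta_1\zeta_2=0$ is the cycle. So, in finitely
many charts covering $E$ and with the notation of Section 2,
$$y_j\asymp\lambda,\qquad|\partial\log y_j|\lesssim\Omega^{1/2},\qquad
|\alpha|^2+|\partial\alpha|\lesssim\lambda\Omega .$$
Put $\tau=y_1y_2$, $q=\tau/L-[1/x]$ and $w=\log R+s\log y_1-q$. Let
$q_0\in[s,s+1]$ be a regular value of $q$, and let $\Sigma_L$ be the compact
set $\{|\xi|\leq e^w\}$ over $\{\lambda\geq\lambda_0,\ q\leq q_0\}$. There
$e^w\asymp R\lambda^s$ and $|\partial w|\lesssim\Omega^{1/2}$. So the right
hand side of (\ref{barrier}) is $\lesssim\Omega/R\lambda$.

At a point with $q<q_0$ take a vector $v\neq0$ with $dz_1(v)=0$. On it
$\Lv\log y_1=\Lv\tau=0$, hence $\Lv w\gtrsim\Omega/\lambda$ by
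(\ref{potentials}).

At a point with $q=q_0$ take $v\neq0$ with $\partial q(v)=0$. Then
$s\leq\tau/L\lesssim1$ and
$|\partial\log\tau|^2\lesssim\Omega/\lambda^2$. We have
$\Lv\tau/\tau\leq|\partial\log\tau|^2+\Lv\log y_1$ and $\Lv\log y_1\leq0$.
For large $\lambda_0$ this gives
$$\Lv q\leq s\,\Lv\log y_1-\Omega/C\lambda .$$
So again $\Lv w\gtrsim\Omega/\lambda$. Moreover $\Lv q<0$, so some disc
tangent to $v$ stays in $\{q\leq q_0\}$.

For large $R$, Corollary \ref{disc} thus applies over every point with
$\lambda>\lambda_0$. As in Proposition \ref{nonstein}, a strictly
plurisubharmonic exhaustion would be bounded on the union of the $\Sigma_L$.
This is impossible, since $\lambda$ is unbounded on this union.
\end{example}

\begin{remarks}
In case (iii) of Theorem \ref{main} the class vanishes on each component,
but not necessarily on the reduced curve $E$. This happens for a cusp, where
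$p_g=1$ and $g=0$. The theorem then shows again that the manifold of
C\oe ur\'e and Loeb is not Stein. By Corollary \ref{which}, its part over a
small neighborhood of the cusp is a counter-example to the hypersection
problem.

Case (i) uses that the class of a forcing equation has at most a pole. The
principal bundle over $\CC^2-\{0\}$ with the cocycle $\sin(\pi/x)/y$ does
not extend to any resolution, but it is not Stein. Indeed, the discs
$\{x=1/k,\ |y|\leq1\}$ have lifts whose boundaries stay in a compact set.

In the graded situation, the classes which come from $S^\rad$ but not from
$S^>$ remain undecided for $n\geq4$ and genus $\geq2$. Example \ref{radical}
shows that a criterion for them has to take non-linear changes of the fiber
coordinates into account.
\end{remarks}

\end{document}
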